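\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\To}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily A maximal monotone differential inclusion with a nonconvex cyclically monotone perturbation is always solvable if and only if the dimension is at most three}
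\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A theorem of Cellina and Staicu from 1991 provides local solutions of $x'\in F(x)-Ax$ in $\RR^n$ when $F$ is upper semicontinuous, compact-valued and cyclically monotone, and $A$ is the subdifferential of a convex function. Unlike the other basic existence theorems for this inclusion, it has not been available for a general maximal monotone operator $A$.

We show that the theorem holds for every maximal monotone $A$ when $n\le3$. It fails when $n\ge4$, even if $A$ has full domain and each value of $F$ has at most four points. In the existence proof, the missing chain rule is replaced by a convergence theorem for line integrals of monotone operators.
\end{abstract}

\section{Introduction}

We work in the Euclidean space $\RR^n$, with inner product $\scal\cdot\cdot$ and norm $\|\cdot\|$. The graph, domain and range of an operator $A\colon\RR^n\To\RR^n$ are written $\gra A$, $\dom A$ and $\ran A$. The operator is \emph{monotone} if
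\[
\scal{x-y}{a-b}\ge0\quad\text{for all }(x,a),(y,b)\in\gra A,
\]
and \emph{maximal monotone} if, in addition, its graph lies in no larger monotone graph. An operator $F$ is \emph{cyclically monotone} if $\sum_{i=1}^m\scal{v_i}{x_{i+1}-x_i}\le0$ whenever $v_i\in F(x_i)$ and $x_{m+1}=x_1$. We call $F\colon\RR^n\To\RR^n$ \emph{admissible} if it is cyclically monotone and upper semicontinuous, and its values are nonempty and compact. The values need not be convex. By Rockafellar's theorem \cite[Theorem~12.25]{RW}, an admissible $F$ satisfies $F\subseteq\partial W$ for some convex $W\colon\RR^n\to\RR$, where $\partial$ denotes the subdifferential.

For a nonempty closed convex set $P$, we write $N_P$ for the normal cone operator, $\proj_P$ for the metric projection, and $\sigma_P(y)=\sup_{p\in P}\scal py$ for the support function. Thus $\partial\sigma_P(y)$ is the face of $P$ on which $\scal\cdot y$ is maximal. The closed ball with centre $x$ and radius $r$ is $\BB(x,r)$. The Lebesgue measure of $E\subseteq\RR$ is $|E|$, and $t^+=\max\{t,0\}$.

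Let $A$ be maximal monotone and let $x_0\in\overline{\dom A}$. A \emph{local solution} of
\begin{equation}\label{e:main}
x'\in F(x)-Ax,\qquad x(0)=x_0,
\end{equation}
is an absolutely continuous function on some interval $[0,T]$, $T>0$, that starts at $x_0$ and satisfies the inclusion almost everywhere. Attouch and Damlamian \cite{AD} solved \eqref{e:main} for upper semicontinuous $F$ with convex values. Convexity can be dropped if $F$ is continuous, by Cellina and Marchi \cite{CM}, or lower semicontinuous, by Colombo, Fonda and Ornelas \cite{CFO}. In $\RR^n$, these theorems allow an arbitrary maximal monotone $A$; see the survey \cite{St}.

The upper semicontinuous nonconvex case is different, since solutions may fail to exist even for $n=1$ and $A=0$. Bressan, Cellina and Colombo \cite{BCC} found that cyclic monotonicity of $F$ restores existence when $A=0$, and Ancona and Colombo \cite{AC} added a single-valued Carath\'eodory term. Cellina and Staicu \cite{CS} then solved \eqref{e:main} for admissible $F$ and $A=\partial V$, with $V$ proper, lower semicontinuous and convex. In that setting the chain rule for $W-V$ makes the derivatives of approximate solutions converge strongly. A general monotone operator has no such rule. The later work known to us keeps a potential \cite{AO,RS}, or takes $A=0$ \cite{Fa,FDB}, or requires convex values \cite{AHN}. To our knowledge, it has remained open, even in the plane, whether the Cellina--Staicu theorem holds for every maximal monotone $A$.

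Theorem~\ref{t:main} settles this question: the answer is yes for $n\le3$ and no for $n\ge4$. In $\RR^3$, the values of a monotone operator along a moving curve lie in planes normal to the velocity. A planar argument then shows that line integrals pass to the limit. The derivatives need not converge where the limit curve is at rest, but those times can be cut out. It remains to produce a limit curve that moves at all, which we do with Sard's theorem. In $\RR^4$ there is room for thin vortex tubes that accumulate on a line, and these give an explicit counterexample.

Section~\ref{s:aux} lists the known facts that we need and derives three lemmas from them. Section~\ref{s:main} contains the existence proof and the counterexample.

\section{Auxiliary Results}\label{s:aux}

\begin{fact}[Minty and Rockafellar]\label{f:mono}
\emph{(See \cite[Chapter~12]{RW}.)} Let $A\colon\RR^n\To\RR^n$ be maximal monotone.
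\begin{enumerate}
\item[\rm(i)] The graph of $A$ is closed and its values are convex. The set $\overline{\dom A}$ is convex, and its relative interior lies in $\dom A$.
\item[\rm(ii)] $A$ is bounded on compact subsets of $\inte\dom A$, hence upper semicontinuous on $\inte\dom A$. If $\ran A$ is bounded, then $\dom A=\RR^n$.
\item[\rm(iii)] If $K$ is closed and convex and $\ran A\cap\inte K\ne\varnothing$, then $(A^{-1}+N_K)^{-1}$ is maximal monotone.
\end{enumerate}
\end{fact}

\begin{fact}[B\'enilan and Br\'ezis]\label{f:exist}
\emph{(See \cite[Theorem~3.4 and Proposition~3.8]{Br}.)} Let $A\colon\RR^n\To\RR^n$ be maximal monotone, $f\in L^1(0,T;\RR^n)$ and $\xi\in\overline{\dom A}$. There is a unique absolutely continuous $x\colon[0,T]\to\overline{\dom A}$ with $x(0)=\xi$ and $x'\in f-Ax$ almost everywhere.
\end{fact}

We call $x$ the \emph{trajectory of $(A,f)$ from $\xi$}. By monotonicity,
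\begin{equation}\label{e:contr}
\|x(t')-z\|\le\|x(t)-z\|+\int_t^{t'}\|f-p\|\qquad\big(t\le t',\ (z,p)\in\gra A\big).
\end{equation}
For maximal monotone operators, $A_j\to A$ will mean that $(\Id+\lambda A_j)^{-1}\to(\Id+\lambda A)^{-1}$ pointwise for every $\lambda>0$.

\begin{fact}[Br\'ezis]\label{f:conv}
\emph{(See \cite[Theorem~3.16]{Br}.)} Suppose that $A_j\to A$, that $\xi_j\in\overline{\dom A_j}$ converges to $\xi\in\overline{\dom A}$, and that $f\in L^1$. Then the trajectories of $(A_j,f)$ from $\xi_j$ converge uniformly to the trajectory of $(A,f)$ from $\xi$.
\end{fact}

\begin{fact}[Br\'ezis]\label{f:chain}
\emph{(See \cite[Lemma~3.3 and Theorem~3.6]{Br}.)} Let $\varphi$ be proper, lower semicontinuous and convex. If $x$ is absolutely continuous, $x',a\in L^2$ and $a\in\partial\varphi(x)$ almost everywhere, then $\varphi\circ x$ is absolutely continuous with derivative $\scal a{x'}$. If $f\in L^2$, then every trajectory of $(\partial\varphi,f)$ from a point of $\dom\varphi$ has its derivative in $L^2$.
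\end{fact}

When $\varphi$ is finite, and so locally Lipschitz, the same chain rule holds along every absolutely continuous curve.

\begin{fact}[Bates]\label{f:sard}
\emph{(See \cite{Ba}.)} The critical values of a locally $C^{1,1}$ real function on an open subset of $\RR^2$ form a Lebesgue null set.
\end{fact}

The first part of the next lemma combines local boundedness at an interior point with the convexity of the Fitzpatrick function \cite{Fi} along segments towards that point. These two tools are also combined in \cite[Section~3]{Yao}. The second part localizes the variation estimate behind Fact~\ref{f:exist}.

\begin{lemma}\label{l:length}
Let $A$ be maximal monotone, let $\BB(q,r)\subseteq\inte\dom A$, and let $L>0$. There is $C>0$ such that the following hold for all $(z,p)\in\gra A$ with $\|z\|,\|p\|\le L$.
\begin{enumerate}
\item[\rm(i)] If $(x,a)\in\gra A$, $\|x\|\le L$ and $\lambda\in[0,1]$, then
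\[
\lambda r\|a\|\le\scal a{x-z-\lambda(q-z)}+C(\lambda+\|x-z\|).
\]
\item[\rm(ii)] If $x$ is a trajectory of $(A,f)$ on $[t,t+h]$, where $0<h\le1$, $\|f\|_\infty\le L$ and $\|x(t)\|\le L$, then $a=f-x'$ satisfies
\[
\int_t^{t+h}(\|x'\|+\|a\|)\le C\big(h+\|x(t)-z\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For $\|e\|\le r$ pick $p_e\in A(q+e)$. These vectors are bounded by Fact~\ref{f:mono}(ii). Add the inequalities $\scal a{z-x}\le\scal p{z-x}$ and $\scal a{q+e-x}\le\scal{p_e}{q+e-x}$ with weights $1-\lambda$ and $\lambda$, and take the supremum over $e$.

(ii): Put $\ell=h+\|x(t)-z\|$, $\lambda=\min\{\ell,1\}$ and $c=z+\lambda(q-z)$. Then $\lambda\ge\ell/(1+2L)$. By \eqref{e:contr}, on $[t,t+h]$ we have $\|x\|\le5L$ and $\|x-z\|+\|x-c\|\le C\ell$. Part (i), with $5L$ in place of $L$, gives
\[
\big(\tfrac12\|x-c\|^2\big)'=\scal{f-a}{x-c}\le C\ell-\lambda r\|a\|.
\]
Hence $\lambda r\int\|a\|\le C\ell^2$, and the estimate follows.
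\end{proof}

\begin{lemma}\label{l:stab}
In the setting of Fact~\ref{f:conv}, let $f_j\to f$ weak$^*$ in $L^\infty$. Let $x_j$ and $\tilde x_j$ be the trajectories of $(A_j,f_j)$ and $(A_j,f)$ from $\xi_j$, and suppose that their lengths are bounded. Then $x_j$ converges uniformly to the trajectory of $(A,f)$ from $\xi$.
\end{lemma}

\begin{proof}
The primitives $g_j(t)=\int_0^t(f_j-f)$ tend to $0$ uniformly. Monotonicity and an integration by parts give
\[
\tfrac12\|x_j(t)-\tilde x_j(t)\|^2\le\int_0^t\scal{g_j'}{x_j-\tilde x_j}\le2\|g_j\|_\infty\int_0^T\|x_j'-\tilde x_j'\|\to0.
\]
Now use Fact~\ref{f:conv}.
\end{proof}

\begin{lemma}\label{l:blow}
Let $A$ be maximal monotone, $x_0\in\dom A$, $P=Ax_0$ and $0<\rho_j\to0$. Set $A_jy=A(x_0+\rho_jy)$. If $a_j\in A_jy_j$ and $(y_j,a_j)\to(y,a)$, then $a\in\partial\sigma_P(y)$. Moreover, $A_j\to\partial\sigma_P$.
\end{lemma}

\begin{proof}
We have $a\in P$ because $\gra A$ is closed, and $\scal{a-p}y\ge0$ for all $p\in P$ by monotonicity. This is the first assertion. Next, fix $z$ and $\lambda>0$, and let $y_j+\lambda a_j=z$ with $a_j\in A_jy_j$. The inequality $\scal{a_j-p}{y_j}\ge0$, for one fixed $p\in P$, shows that $(y_j,a_j)$ is bounded. Each cluster point $y$ of $(y_j)$ solves $z\in y+\lambda\partial\sigma_P(y)$, and this solution is unique.
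\end{proof}

\section{Main Result}\label{s:main}

We begin with the planar statement that takes the place of the chain rule. We shall use freely that the derivative of an absolutely continuous function vanishes almost everywhere on each of its level sets.

\begin{proposition}\label{p:plane}
Let $H$ be a Euclidean plane and let $P\subseteq H$ be nonempty, compact and convex. For each $j$, let $X_j\colon[0,1]\to\RR^3$ be absolutely continuous, and let $y_j\colon[0,1]\to H$ satisfy $\|y_j(t)-y_j(t')\|\le2\|X_j(t)-X_j(t')\|$ for all $t,t'$. Let $b_j\colon[0,1]\to P$ and $I_j\subseteq[0,1]$ be measurable, and let $\eta_j\to0$. Assume that
\begin{enumerate}
\item[\rm(a)] $\|y_j\|_\infty\to0$, \ $\sup_j\int_0^1\|X_j'\|<\infty$, \ and $\int_{[0,1]\setminus I_j}\|X_j'\|\to0$;
\item[\rm(b)] $\scal{b_j}{y_j}\ge\sigma_P(y_j)-\eta_j\|y_j\|$ on $I_j$;
\item[\rm(c)] $\scal{b_j(t)-b_j(t')}{y_j(t)-y_j(t')}\ge-\eta_j\|X_j(t)-X_j(t')\|$ for $t,t'\in I_j$.
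\end{enumerate}
Then $\int_0^1\scal{b_j}{y_j'}\to0$.
\end{proposition}

\begin{proof}
Let $c_j(t)$ be the element of least norm in $\partial\sigma_P(y_j(t))$. Then
$\int_0^1\scal{c_j}{y_j'}=\sigma_P(y_j(1))-\sigma_P(y_j(0))\to0$.
In view of (a), we have to show that $\int_{I_j}\scal{b_j-c_j}{y_j'}\to0$. Times with $y_j=0$ do not contribute. Below, $C$ and the implied constants depend only on $P$ and the bound in (a).

For a unit vector $u\in H$, choose a unit vector $e\perp u$ in $H$, and for $0<\theta<1$ set
\[
S_\theta(u)=\{y\in H\mid|\scal ey|<\theta\scal uy\}.
\]
Fix $\delta>0$. Since $P$ has finite perimeter, only finitely many $u$ have a face $\partial\sigma_P(u)$ of length at least $\delta$. Their sectors $S_\theta(u)$ are disjoint for small $\theta$. Suppose that $t_j\in I_j$ and that $y_j(t_j)\neq0$ lies in none of these sectors. By (b), every cluster point of $(b_j(t_j),c_j(t_j))$ is a pair of points in one face of length less than $\delta$. Such times therefore contribute at most $C\delta+o(1)$. As $\delta$ is arbitrary, it is enough to prove, for a single $u$, that
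\begin{equation}\label{e:sector}
\lim_{\theta\to0}\limsup_{j\to\infty}\Big|\int_{J_j}\scal{b_j-c_j}{y_j'}\Big|=0,
\quad\text{where }J_j=\{t\in I_j\mid y_j(t)\in S_\theta(u)\}.
\end{equation}

Write $\partial\sigma_P(u)=\{\sigma_P(u)u+\lambda e\mid\alpha\le\lambda\le\beta\}$. Let $\lambda_j(t)$ be the projection of $\scal{b_j(t)}e$ onto $[\alpha,\beta]$, and put $\zeta_j=\scal e{y_j}$. By (b) and compactness, there are numbers $\omega=\omega(\theta)>0$, tending to $0$ with $\theta$, such that for large $j$ both $b_j$ and $c_j$ lie within $\omega$ of this face on $J_j$. By monotonicity of $\partial\sigma_P$, on $J_j$ we have $\scal{c_j}e\ge\beta$ where $\zeta_j>0$, and $\scal{c_j}e\le\alpha$ where $\zeta_j<0$. Hence, almost everywhere on $J_j$,
\begin{equation}\label{e:layer}
\scal{b_j-c_j}{y_j'}=\int_\alpha^\beta\big(\one_{\{\lambda_j>\lambda\}}-\one_{\{\zeta_j>0\}}\big)\zeta_j'\,d\lambda+O(\omega\|X_j'\|).
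\end{equation}

Fix $\kappa>0$. Take $\theta$ so small that $\varepsilon=5\omega/\kappa\le1$, and $j$ so large that also $\eta_j\le\omega$. Given $\lambda\in[\alpha,\beta]$, put
\[
J^-=\{t\in J_j\mid\lambda_j(t)\le\lambda\},\qquad J^+=\{t\in J_j\mid\lambda_j(t)\ge\lambda+\kappa\}.
\]
Condition (c) implies
\[
\zeta_j(t)\ge\zeta_j(t')-\varepsilon\|X_j(t)-X_j(t')\|\qquad(t\in J^+,\ t'\in J^-).
\]
Let $\varphi(t)$ be the projection of
\[
\sup_{t'\in J^-}\big(\zeta_j(t')-\varepsilon\|X_j(t)-X_j(t')\|\big)
\]
onto the interval with endpoints $\pm\theta\scal u{y_j(t)}^+$; here $\sup\varnothing=-\infty$. Then $\varphi$ is absolutely continuous and $|\varphi'|\le(\varepsilon+2\theta)\|X_j'\|$. Moreover, $\zeta_j\le\varphi$ on $J^-$, $\zeta_j\ge\varphi$ on $J^+$, and $|\zeta_j|\ge|\varphi|$ wherever $y_j\notin S_\theta(u)$.

It follows that $\Psi=(\zeta_j-\varphi)^+-\zeta_j^+$ satisfies
\[
\Psi'=\one_{J_j}\big(\one_{\{\lambda_j>\lambda\}}-\one_{\{\zeta_j>0\}}\big)\zeta_j'+O\big((\varepsilon+\theta)\|X_j'\|\big)
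\]
almost everywhere, except at times outside $I_j$ and at times with $\lambda<\lambda_j<\lambda+\kappa$. At the exceptional times the error is $O(\|X_j'\|)$. Also $|\Psi|\le\|y_j\|$, so $\int_0^1\Psi'\to0$ uniformly in $\lambda$. Integrate first in $t$ and then in $\lambda$. For each $t$, the set of $\lambda$ with $\lambda<\lambda_j(t)<\lambda+\kappa$ has measure at most $\kappa$. By \eqref{e:layer}, the upper limit in \eqref{e:sector} is therefore at most $C(\omega+\varepsilon+\theta+\kappa)$. Letting $\theta\to0$ and then $\kappa\to0$ proves \eqref{e:sector}.
\end{proof}

In the next three results, $n=3$, the operator $A$ is maximal monotone with $\inte\dom A\ne\varnothing$, the operator $F\subseteq\partial W$ is admissible, and $x_0\in\overline{\dom A}$. Fix $q$ and $0<r\le1$ with $\BB(q,r)\subseteq\inte\dom A$. Put $U=\BB(x_0,r/2)$, and let $M\ge1$ bound $\partial W$ on $U$. Choose $(z,p)\in\gra A$ with $\|z-x_0\|\le r/8$, and set $T=r/(8(M+\|p\|))$.

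An \emph{Euler curve} of mesh $\delta>0$ is a trajectory $x$ of $(A,f)$ on $[0,T]$ such that $\|x(0)-x_0\|\le r/8$ and $f$ equals a fixed element of $F(x(i\delta))$ on each interval $[i\delta,(i+1)\delta[$. Such curves are built step by step with Fact~\ref{f:exist}. By \eqref{e:contr} they stay in $U$, so that $\|f\|_\infty\le M$.

Consider Euler curves $x_k$, with forcing terms $f_k$, such that $x_k(0)\to x_0$ and the meshes tend to $0$. Along a subsequence, $f_k\to f$ weak$^*$ in $L^\infty$. By Lemmas~\ref{l:length}(ii) and~\ref{l:stab}, this subsequence of $(x_k)$ converges uniformly to the trajectory $\gamma$ of $(A,f)$ from $x_0$. Since $\partial W$ is upper semicontinuous with convex values, Mazur's lemma gives $f\in\partial W(\gamma)$ almost everywhere. We call any such $\gamma$ a \emph{limit curve}.

To deal with unbounded values of $A$, we truncate it by balls with a suitable centre. Put
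\[
c=\tfrac{2M}r(x_0-q),\qquad A_R=\big(A^{-1}+N_{\BB(c,R)}\big)^{-1}.
\]
By Fact~\ref{f:mono}, for all large $R$ the operator $A_R$ is maximal monotone, bounded, everywhere defined and upper semicontinuous. Clearly $Ax\cap\BB(c,R)\subseteq A_Rx$.

\begin{lemma}\label{l:trunc}
There are numbers $\kappa_R$, tending to $+\infty$ with $R$, with the following property. For $x\in U$ and $a\in Ax\setminus\BB(c,R)$, some $b\in A_Rx$ satisfies
\[
\scal{v-b}{v-a}\ge\kappa_R\quad\text{for all }v\in\BB(0,M).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:length}(i) with $\lambda=1$ gives $\scal a{x_0-q}\ge\frac r2\|a\|-C$. Hence $\scal{c-v}a\ge-C'$ for $\|v\|\le M$, with $C'$ independent of $x$, $a$ and $R$.

We claim that some $b\in A_Rx$ has $\|b-c\|=R$ and $\scal{a-b}{b-c}\ge0$. Take any $b'\in A_Rx$. Then $b'\in A(x-\lambda(b'-c))$ for some $\lambda\ge0$, and $\lambda=0$ unless $\|b'-c\|=R$. If $\lambda>0$, then $b=b'$ works by monotonicity. If $\lambda=0$, the segment from $b'$ to $a$ lies in $Ax$, and we let $b$ be its last point in $\BB(c,R)$. This proves the claim. For such a $b$,
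\begin{align*}
\scal{v-b}{v-a}&=\|v-b\|^2+\scal{b-c}{a-b}+\scal{c-v}{a-b}\\
&\ge\big((R-\|c\|-M)^+\big)^2-C'-(\|c\|+M)(\|c\|+R).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p:move}
Every limit curve $\gamma$ satisfies $\gamma'(t)\in F(\gamma(t))-A\gamma(t)$ for almost every $t$ at which $\gamma'(t)\ne0$.
\end{proposition}

\begin{proof}
Let $x_k\to\gamma$ and $f_k\to f$ be as above, and put $\bar a=f-\gamma'$. By the theorems of Lusin and Egorov, almost every $t_0\in\left]0,T\right[$ is a density point of a compact set $E\ni t_0$ with these properties:
\begin{itemize}
\item on $E$, the difference quotients of $\gamma$ converge uniformly to $\gamma'$;
\item on $E$, the functions $f$ and $\bar a$ are continuous, $f\in\partial W(\gamma)$ and $\bar a\in A\gamma$;
\item for each large integer $R$, the map $t\mapsto A_R\gamma(t)$ is continuous on $E$ for the Hausdorff distance.
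\end{itemize}
Fix such a $t_0$ with $w=\gamma'(t_0)\ne0$. Write
\[
x^*=\gamma(t_0),\quad v^*=f(t_0),\quad a^*=\bar a(t_0),\quad H=w^\perp,
\]
so that $w=v^*-a^*$. Fix a large integer $R$ with $\|a^*-c\|<R$ and $\kappa_R\ge\|w\|^2+1$.

\emph{Step 1: The values at $x^*$ are planar.}
For $a\in Ax^*$ and $t\in E$ we have $\scal{\bar a(t)-a}{\gamma(t)-x^*}\ge0$. Divide by $|t-t_0|$ and let $t\to t_0$ from either side. This gives $a-a^*\perp w$. The same argument applies to $\partial W$, and to $A_R$ because $\bar a(t)\in A_R\gamma(t)$ for $t\in E$ near $t_0$. Thus
\begin{equation}\label{e:flat}
Ax^*\subseteq a^*+H,\qquad\partial W(x^*)\subseteq v^*+H,\qquad P:=A_Rx^*-a^*\subseteq H.
\end{equation}
Furthermore,
\begin{equation}\label{e:long}
\frac{\scal{a_i-a^*}w}{1+\|a_i\|}\to0\quad\text{whenever }a_i\in A\xi_i\text{ and }\xi_i\to x^*.
\end{equation}
For bounded $(a_i)$ this follows from \eqref{e:flat} and the closedness of $\gra A$. If $\|a_i\|\to\infty$ and $a_i/\|a_i\|\to\nu$, then monotonicity gives $\scal\nu{\gamma(t)-x^*}\le0$ for $t\in E$, so $\nu\perp w$.

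\emph{Step 2: Rescaling.}
We use the inequality for $W$ from \cite{BCC,CS}. Over each complete step of $x_k$, the integral of $\scal{f_k}{x_k'}$ is at most the increment of $W\circ x_k$, because $F\subseteq\partial W$. Incomplete steps contribute $o(1)$, by uniform convergence. So for fixed small $h>0$,
\[
\limsup_{k\to\infty}\frac1h\int_{t_0}^{t_0+h}\scal{f_k}{x_k'}\le\frac{W(\gamma(t_0+h))-W(x^*)}h.
\]
By \eqref{e:flat}, the right side tends to $\sigma_{\partial W(x^*)}(w)=\scal{v^*}w$ as $h\downarrow0$.

Choose $h_j\downarrow0$ and then $k_j\to\infty$ fast enough. For $t\in[0,1]$ set
\[
X_j(t)=\frac{x_{k_j}(t_0+h_jt)-x^*}{h_j},\qquad v_j(t)=f_{k_j}(t_0+h_jt),\qquad a_j=v_j-X_j'.
\]
Then $a_j\in A(x^*+h_jX_j)$ almost everywhere, $X_j(t)\to tw$ uniformly, and
\begin{equation}\label{e:W}
\limsup_{j\to\infty}\int_0^1\scal{v_j}{X_j'}\le\scal{v^*}w.
\end{equation}
From now on, $o(1)$ refers to $j\to\infty$ and is uniform in the remaining variables.

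Let $Z_j=\{(\gamma(t)-x^*)/h_j\mid t\in E\cap[t_0,t_0+h_j]\}$. Since $\bar a$ is bounded on $E$, Lemma~\ref{l:length}(ii) gives
\begin{equation}\label{e:loc}
\int_t^{t+\ell}(\|X_j'\|+\|a_j\|)\le C\big(\ell+\dist(X_j(t),Z_j)\big)\qquad(0\le t<t+\ell\le1).
\end{equation}
In particular, the integrals over $[0,1]$ are bounded. Put $s_j=\scal{X_j}w/\|w\|^2$. By \eqref{e:flat}, \eqref{e:long} and the upper semicontinuity of $\partial W$,
\begin{equation}\label{e:s}
|s_j'-1|\le o(1)(1+\|a_j\|),\qquad\text{and so}\qquad\int_0^1|s_j'-1|\to0.
\end{equation}

\emph{Step 3: Straightening.}
We have $(\gamma(t)-\gamma(t'))/(t-t')\to w$ as distinct $t,t'\in E$ tend to $t_0$, and $t_0$ is a density point of $E$. Hence
\[
Z_j=\{sw+\psi_j(s)\mid s\in\Sigma_j\},
\]
where $\Sigma_j\ni0$ is compact, $|[0,1]\setminus\Sigma_j|\to0$, and $\psi_j\colon\Sigma_j\to H$ vanishes at $0$ and has Lipschitz constant $o(1)$. Extend $\psi_j$ to $\RR$ with the same constant, and define
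\[
y_j=\proj_HX_j-\psi_j(s_j),\qquad d_j=\dist(s_j,\Sigma_j),\qquad I_j=\{t\mid d_j(t)\le\|y_j(t)\|\}.
\]
Both $y_j$ and $d_j$ tend to $0$ uniformly, and for large $j$ the vector $y_j$ is a $2$-Lipschitz function of $X_j$. For each $t$, a point of $\Sigma_j$ nearest to $s_j(t)$ gives $z\in Z_j$ with
\begin{equation}\label{e:near}
X_j(t)-z=y_j(t)\pm d_j(t)w+o(1)d_j(t).
\end{equation}
We claim that
\begin{equation}\label{e:bad}
\int_{[0,1]\setminus I_j}\|X_j'\|\to0.
\end{equation}
Let $G_j=\{t\mid d_j(t)>0\}$. The change of variables formula gives
\[
\int_{G_j}s_j'=\int_{s_j(0)}^{s_j(1)}\one_{\RR\setminus\Sigma_j}\to0,
\]
so $|G_j|\to0$ by \eqref{e:s}. Suppose that $\|y_j(t)\|\le d:=d_j(t)$ and $d>0$. Put $K_t=[t,t+d/2]\cap[0,1]$. By \eqref{e:loc} and \eqref{e:near},
\[
\int_{K_t}(\|X_j'\|+\|a_j\|)\le Cd.
\]
By \eqref{e:s}, $s_j$ then varies by at most $d/2+o(1)d$ on $K_t$. So $K_t\subseteq G_j$ once $j$ is large, independently of $t$.

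For $\varepsilon>0$, cover the compact set $\{\|y_j\|\le d_j,\ d_j\ge\varepsilon\}$ from left to right by finitely many intervals $K_t$ with disjoint interiors. All but the last have length $d_j(t)/2$. The integral of $\|X_j'\|$ over this set is thus at most $C(2|G_j|+\|d_j\|_\infty)$. Letting $\varepsilon\downarrow0$ yields \eqref{e:bad}.

\emph{Step 4: The line integrals converge.}
Choose a measurable $\hat b_j\in A_R(x^*+h_jX_j)$ as follows. Where $a_j\in\BB(c,R)$, let $\hat b_j=a_j$. Elsewhere, use Lemma~\ref{l:trunc} and the measurable selection theorem. Put $b_j=\proj_P(\hat b_j-a^*)$. Upper semicontinuity of $A_R$ gives $\hat b_j=a^*+b_j+o(1)$.

Let $t\in I_j$, let $z$ be as in \eqref{e:near}, and let $p\in P$. By Hausdorff continuity on $E$, the set $A_R(x^*+h_jz)$ contains a point $a^*+p+o(1)$. Since $b_j(t)-p\perp w$ and $d_j(t)\le\|y_j(t)\|$, monotonicity of $A_R$ gives
\[
\scal{b_j(t)-p}{y_j(t)}\ge-o(1)\|y_j(t)\|.
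\]
This is condition (b) of Proposition~\ref{p:plane}. Condition (c) follows from monotonicity of $A_R$ at two points of the curve, because $X_j=y_j+s_jw+\psi_j(s_j)$. Condition (a) was checked in Steps 2 and 3. Therefore
\begin{equation}\label{e:circ}
\int_0^1\scal{\hat b_j}{X_j'}=\scal{a^*}{X_j(1)-X_j(0)}+\int_0^1\scal{b_j}{y_j'}+o(1)\to\scal{a^*}w.
\end{equation}

\emph{Step 5: Conclusion.}
Set $e_j=\scal{v_j-\hat b_j}{X_j'}-2\scal w{X_j'}+\|w\|^2$. By \eqref{e:W} and \eqref{e:circ}, $\limsup_j\int_0^1e_j\le0$. Where $a_j\in\BB(c,R)$, we have $e_j=\|X_j'-w\|^2$. Elsewhere, Lemma~\ref{l:trunc} and the choice of $R$ give $e_j\ge1-2\|w\|^2|s_j'-1|$. By \eqref{e:s},
\[
\int_0^1\min\{1,\|X_j'-w\|^2\}\to0.
\]
Hence there are times $t_j$ with $a_j(t_j)\in A(x^*+h_jX_j(t_j))$ and $v_j(t_j)-a_j(t_j)\to w$. Along a subsequence, $v_j(t_j)\to v$. The graphs of $F$ and $A$ are closed, so $v\in F(x^*)$ and $v-w\in Ax^*$.
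\end{proof}

Proposition~\ref{p:move} says nothing about constant limit curves, so we must find one that moves. Step~1 below is a variant of the Morse--Sard theorem for differences of convex functions of two variables; compare \cite{PZ}.

\begin{proposition}\label{p:escape}
If $F(x_0)\cap Ax_0=\varnothing$, then there is a nonconstant limit curve.
\end{proposition}

\begin{proof}
A limit curve lies in $\dom A$ almost everywhere, so we may assume that $x_0\in\dom A$. Put $P=Ax_0$, $Q=\partial W(x_0)$ and $G=\sigma_Q-\sigma_P$. Call $\mu>0$ \emph{critical} if $\mu u\in\partial\sigma_Q(u)-\partial\sigma_P(u)$ for some unit vector $u$.

\emph{Step 1: The critical numbers form a null set.}
The distance to a closed convex set is locally $C^{1,1}$ off that set, with gradient of norm one. Hence $\Gamma=\{y\mid\dist(y,Q)=1\}$ is a $C^{1,1}$ surface. Suppose that $\mu u=v-a$ with $v\in\partial\sigma_Q(u)$ and $a\in\partial\sigma_P(u)$. Then the point $y=v+u=a+(1+\mu)u$ lies on $\Gamma$, and the normal to $\Gamma$ at $y$ is $u$. The function $\dist(\cdot,P)$ has value $1+\mu$ and gradient $u$ at $y$. So $1+\mu$ is a critical value of its restriction to $\Gamma\setminus P$. Apply Fact~\ref{f:sard} in countably many charts.

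\emph{Step 2: Starting points.}
Take $v\in F(x_0)$ and put $u_0=v-\proj_Pv\ne0$. Then $G(u_0)\ge\|u_0\|^2$. Fix a noncritical $\mu\in\left]0,\|u_0\|\right[$.

By Lemma~\ref{l:length}(ii) with $z=x_0$, there is $R>\|\proj_Pv\|$ with the following property. If $x$ is an Euler curve, $\rho=\|x(t)-x_0\|>0$ and $t+2\rho\le T$, then
\begin{equation}\label{e:return}
Ax(t')\cap\BB(0,R)\ne\varnothing\quad\text{for some }t'\in[t+\rho,t+2\rho].
\end{equation}
The function $G_R=\sigma_Q-\sigma_{P\cap\BB(0,R)}$ is continuous, and $G_R\ge G$. Define
\[
S=\big\{x\ne x_0\mid Ax\cap\BB(0,R)\ne\varnothing,\ G_R(x-x_0)\ge\mu\|x-x_0\|\big\}.
\]
For $\rho>0$, let $y_\rho$ solve $v\in y_\rho+A(x_0+\rho y_\rho)$. By Lemma~\ref{l:blow}, $y_\rho\to(\Id+\partial\sigma_P)^{-1}v=u_0$ as $\rho\to0$. Hence $x_0+\rho y_\rho\in S$ for small $\rho$, and so $x_0\in\overline S$.

\emph{Step 3: Expansion.}
We claim that the following holds for all small $\varepsilon\in\left]0,T/4\right]$. Let $x$ be an Euler curve of mesh $\delta$, let $t\le T/2$, and suppose that
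\[
x(t)\in S,\qquad\rho:=\|x(t)-x_0\|\le\varepsilon,\qquad\delta\le\varepsilon\rho.
\]
Then some $t'\in[t+\rho,t+2\rho]$ satisfies $x(t')\in S$ and $\|x(t')-x_0\|\ge(1+\mu/2)\rho$.

If not, there are counterexamples $x_j,t_j,\rho_j,\delta_j$ with $\rho_j\to0$ and $\delta_j/\rho_j\to0$. Put
\[
y_j(\tau)=\frac{x_j(t_j+\rho_j\tau)-x_0}{\rho_j},\qquad0\le\tau\le2.
\]
After passing to a subsequence, $y_j(0)$ converges to a unit vector $u$, and the rescaled forcing terms converge weak$^*$ to some $f$. Since $x_j(t_j)\in S$, Lemma~\ref{l:blow} shows that $\partial\sigma_P(u)$ meets $\BB(0,R)$. Hence $G(u)=G_R(u)\ge\mu$.

Lemma~\ref{l:length}(ii), with $z=x_0$, bounds the lengths required in Lemma~\ref{l:stab}. So $y_j$ converges uniformly to the trajectory $y$ of $(\partial\sigma_P,f)$ from $u$. Lemma~\ref{l:blow} for $\partial W$ and Mazur's lemma give $f\in\partial\sigma_Q(y)$ almost everywhere. By Fact~\ref{f:chain} and homogeneity,
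\[
(G\circ y)'=\|y'\|^2,\qquad\big(\tfrac12\|y\|^2\big)'=G(y).
\]
Thus $\|y\|\ge1$, and the absolutely continuous function $g=G(y)/\|y\|$ satisfies
\[
\|y\|'=g,\qquad g'=\frac{\|y'\|^2-(\|y\|')^2}{\|y\|}\ge0,\qquad g(0)\ge\mu.
\]
If $g(1)=\mu$, then $y'=\mu y/\|y\|$ almost everywhere on $[0,1]$, and $\mu$ would be critical. Therefore, on $[1,2]$,
\[
G_R(y)\ge G(y)>\mu\|y\|\quad\text{and}\quad\|y\|\ge1+\mu.
\]
By uniform convergence, the time $t'$ given by \eqref{e:return} has the required properties for large $j$. This contradiction proves the claim.

\emph{Step 4: Iteration.}
Fix $\varepsilon$ as in Step~3 with $2\varepsilon(1+2/\mu)\le T/2$. Take Euler curves $x_k$ with $x_k(0)\in S$, $x_k(0)\to x_0$, and mesh at most $\varepsilon\|x_k(0)-x_0\|$. Apply Step~3 repeatedly to $x_k$. The distances to $x_0$ grow by a factor of at least $1+\mu/2$ each time. As long as they do not exceed $\varepsilon$, the total time used is at most $2\varepsilon(1+2/\mu)\le T/2$. So every $x_k$ leaves $\BB(x_0,\varepsilon)$, and any resulting limit curve is nonconstant.
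\end{proof}

We can now answer the question raised in the introduction.

\begin{theorem}[Main Result]\label{t:main}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $n\le3$. Then \eqref{e:main} has a local solution for every maximal monotone $A$, every admissible $F$ and every $x_0\in\overline{\dom A}$.
\item[\rm(ii)] Let $n\ge4$. Then there are a maximal monotone $A$ with $\dom A=\RR^n$ and an admissible $F$, each of whose values has at most four points, such that \eqref{e:main} has no local solution for $x_0=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Suppose first that $n=3$ and $\inte\dom A\ne\varnothing$. If $F(x_0)$ meets $Ax_0$, the constant function is a solution. Otherwise, let $\gamma$ be a nonconstant limit curve, given by Proposition~\ref{p:escape}. Let $E$ be the set of times at which $\gamma'\ne0$ and $\gamma'\in F(\gamma)-A\gamma$. By Proposition~\ref{p:move}, $\gamma'=0$ almost everywhere off $E$, so $|E|>0$. For $0\le s\le|E|$ set
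\[
\vartheta(s)=\min\{t\ge0\mid|E\cap[0,t]|=s\},\qquad x(s)=\gamma(\vartheta(s)).
\]
The map $\vartheta$ is strictly increasing, and it carries Lebesgue measure on $[0,|E|]$ to Lebesgue measure on $E$. Hence $\vartheta(s)\in E$ for almost every $s$, and
\[
x(s)=x_0+\int_{E\cap[0,\vartheta(s)]}\gamma'=x_0+\int_0^s\gamma'\circ\vartheta.
\]
So $x$ solves \eqref{e:main} on $[0,|E|]$.

In the general case, translate so that $x_0=0$, and let $V\subseteq\RR^n\subseteq\RR^3$ be the span of $\dom A$. By maximality, each value of $A$ is invariant under translation by $\RR^n\cap V^\perp$. Consequently $A_Vx=Ax\cap V$ defines a maximal monotone operator on $V$. Its domain has nonempty interior in $V$, by Fact~\ref{f:mono}(i). Let $\pi\colon\RR^3\to V$ be the orthogonal projection. The case already treated applies to $A_V\circ\pi$ and $\pi\circ F\circ\pi\subseteq\partial(W\circ\pi)$. The resulting solution stays in $V$, and it solves \eqref{e:main} by the invariance just noted.

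(ii): Example~\ref{ex:four} below treats $n=4$. For larger $n$, take the product with the zero operator on $\RR^{n-4}$.
\end{proof}

\begin{corollary}
Let $n\le3$, let $A$ be maximal monotone, and let $F$ be admissible with $F(x)\subseteq\BB(0,C(1+\|x\|))$ for some $C$ and all $x$. Then, for every $x_0\in\overline{\dom A}$, problem \eqref{e:main} has a solution on $[0,\infty[$.
\end{corollary}

\begin{proof}
Theorem~\ref{t:main}(i) and Zorn's lemma give a solution $x$ on a maximal interval $[0,T^*[$. Choose a measurable $f\in F(x)$ with $x'\in f-Ax$. If $T^*<\infty$, then $f$ is bounded, by \eqref{e:contr} and Gronwall's inequality. By Fact~\ref{f:exist}, $x$ extends to $[0,T^*]$ with $x(T^*)\in\overline{\dom A}$. Theorem~\ref{t:main}(i) then continues it beyond $T^*$, a contradiction.
\end{proof}

\begin{example}\label{ex:four}
Write the points of $\RR^4$ as $x=(s,y,z)\in\RR\times\RR^2\times\RR$. The variable $s$ will act as a clock. On alternate time intervals, $y$ is pushed away from $0$ and then reset to $0$. A vortex of radius comparable to $z^2$ limits the effect of the push when $z\neq0$.

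\emph{The vortex.}
Let $J(y_1,y_2)=(-y_2,y_1)$. For $i=0,1,2,3$, set
\[
v_i=J^i(4,9),\qquad\nu_i=J^i(1,3).
\]
Put $\Omega=[-8,8]^2$ and $L=\tfrac1{16}(\Id+7J)$, and define
\begin{gather*}
\sigma(y)=\max_i\scal{v_i}y,\qquad V(y)=\{v_i\mid\scal{v_i}y=\sigma(y)\},\qquad m(y)=\tfrac1{20}\max_i\scal{\nu_i}y,\\
B(y,z)=\{b\in\Omega\mid y-z^2Lb\in N_\Omega(b)\}.
\end{gather*}
The set $B(y,z)$ is the solution set of a continuous monotone variational inequality on $\Omega$. It is therefore nonempty, compact and convex, and it is a singleton if $z\ne0$. The graph of $B$ is closed. Note that
\begin{equation}\label{e:out}
v_i\notin\Omega\quad\text{for every }i.
\end{equation}

We have $\scal{Lb}b=\|b\|^2/16$, and $\|Lb\|\le5$ on $\Omega$. Let $b\in B(y,z)$ and $b'\in B(y',z')$, with $|z|\ge|z'|$. Monotonicity of $N_\Omega$ gives
\begin{equation}\label{e:hypo}
\scal{b-b'}{y-y'}\ge\tfrac1{16}z^2\|b-b'\|^2-5(z^2-z'^2)\|b-b'\|\ge-400(z-z')^2.
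\end{equation}

We next show that there is $\varepsilon>0$ such that
\begin{equation}\label{e:barrier}
\scal{v-b}{\nu_i}<0
\end{equation}
whenever $z>0$, $z^2\le m(y)\le(1+\varepsilon)z^2$, $\scal{\nu_i}y=20m(y)$, $v\in V(y)$ and $b\in B(y,z)$. Since $B(y,z)=B(y/z^2,1)$, we may take $z=1$. By compactness we may take $m(y)=1$, and by symmetry under $J$ we may take $i=0$. Then $y$ lies on the segment from $(8,4)$ to $(-4,8)$, where $y_1+3y_2=20$.

On this segment $V(y)\subseteq\{v_0,v_1\}$, and $v_0\in V(y)$ only if $y_1\ge-50/17>-3$. We have $\scal{v_0}{\nu_0}=31$ and $\scal{v_1}{\nu_0}=3$. Since $y_2\ge4$ and $L(\beta,8)=\tfrac1{16}(\beta-56,\,7\beta+8)$, the unique $b\in B(y,1)$ is
\[
b=(8,8)\quad\text{if }y_1\ge-3,\qquad b=(16y_1+56,\,8)\quad\text{if }-4\le y_1\le-3.
\]
In the first case $\scal b{\nu_0}=32>31$. In the second, $\scal b{\nu_0}\ge16>3$ and $V(y)=\{v_1\}$. This proves \eqref{e:barrier}.

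\emph{The operators.}
Let $\chi\ge0$ be smooth, positive exactly on $\left]1,2\right[$, with $\int\chi=1$. Put $t_k=4^{-k}$ and
\[
\alpha(s)=\sum_{k\ge1}t_k^3\,\chi(s/t_k),\qquad\rho(s)=12\,\alpha(s/2).
\]
These functions are $C^2$ with compact support. The function $\alpha$ is positive exactly on the intervals $\left]t_k,2t_k\right[$, with integral $t_k^4$ over each. The function $\rho$ is positive exactly on the intervals $\left]2t_k,4t_k\right[$, with integral $24t_k^4$ over each. For a constant $\Lambda>0$, define
\[
W_0(x)=\Lambda\big(\tfrac12\|x\|^2+\tfrac14\|x\|^4\big),\qquad w_i(x)=W_0(x)+\alpha(s)\scal{v_i}y,\qquad W=\max_iw_i,
\]
and
\begin{align*}
F(x)&=\{\nabla w_i(x)\mid w_i(x)=W(x)\},\\
Ax&=\nabla W_0(x)+\big\{\big(\alpha'(s)\sigma(y)-1,\ \alpha(s)b+\rho(s)e,\ -\|y\|\big)\ \big|\ b\in B(y,z),\ e\in\partial\|\cdot\|(y)\big\}.
\end{align*}
The Hessian of $W_0$ is at least $\Lambda(1+\|x\|^2)\Id$. So for large $\Lambda$ each $w_i$ is convex. Then $F\subseteq\partial W$ is admissible, and its values have at most four points.

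By \eqref{e:hypo}, and since $\alpha,\rho\ge0$, the operator $A-\nabla W_0+C(1+\|\bar x\|)\Id$ is monotone on $\BB(\bar x,1)$, with $C$ independent of $\bar x$ and $\Lambda$. So for large $\Lambda$ the operator $A$ is monotone on every unit ball. As it is everywhere defined, subdividing segments shows that it is monotone on $\RR^4$. It is upper semicontinuous with nonempty compact convex values, and hence maximal monotone.

\emph{There is no solution.}
Suppose that $x=(s,y,z)$ solves \eqref{e:main} on $[0,T]$ with $x(0)=0$. Since $\alpha'$ vanishes wherever $\alpha$ does, we get $s'=1$. Thus $s(t)=t$, and
\begin{equation}\label{e:sys}
y'\in\alpha(t)\big(V(y)-B(y,z)\big)-\rho(t)\,\partial\|\cdot\|(y),\qquad z'=\|y\|.
\end{equation}
We consider only indices $k$ with $4t_k\le T$. Where $y\ne0$, we have $\|y\|'\le22\alpha-\rho$. Hence
\[
\|y(2t_k)\|\le22\sum_{j\ge k}t_j^4<24t_k^4.
\]
On $[2t_k,4t_k]$, the function $\|y\|$ decreases at rate $\rho$ until it vanishes, and then stays zero. So $y(4t_k)=0$. As $4t_{k+1}=t_k$, we also have $y(t_k)=0$. There are two cases.

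\emph{Case 1: $z(t_k)=0$ for some $k$.}
By \eqref{e:sys}, $y=0$ on $[0,t_k]$. On $\left]t_{k+1},2t_{k+1}\right[$ we have $\alpha>0$ and $\rho=0$, so $0\in V(0)-B(0,0)$. This contradicts \eqref{e:out}.

\emph{Case 2: $z(t_k)>0$ for all $k$.}
On $[t_k,2t_k]$, the ratio $m(y)/z^2$ is absolutely continuous and starts at $0$. The function $z$ is nondecreasing. So by \eqref{e:barrier}, the derivative of the ratio is nonpositive almost everywhere on the set where the ratio lies in $\left]1,1+\varepsilon\right[$. Hence $m(y)\le z^2$ on $[t_k,2t_k]$. The square $\{m\le1\}$ has vertices $J^i(8,4)$, so $\|y\|\le9z^2$ on this interval. The inequality persists on $[2t_k,4t_k]$, where $\|y\|$ is nonincreasing. Thus $0\le z'\le9z^2$ near $t=0$. Since $z(0)=0$, Gronwall's inequality forces $z=0$ near $0$, again a contradiction.
\end{example}

\begin{remark}
In Example~\ref{ex:four}, the line $t\mapsto(t,0,0)$ solves the inclusion with $\partial W$ in place of $F$, as \cite{AD} leads one to expect. Reading $s$ as time in \eqref{e:sys}, and adding a large multiple of the identity to both operators, shows that Theorem~\ref{t:main}(i) fails in $\RR^3$ if $A$ and $F$ may depend on $t$. We do not know whether it survives the addition of a forcing term $f(t)$ alone. Our proof does not cover that case, because cutting out the times of rest requires an autonomous equation.
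\end{remark}

\end{document}
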